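\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Bs}{\mathbf{B}^*}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Id}{\mathfrak{I}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\hit}{ht}

\title[Cluster monomials and the dual $p$-canonical basis]
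{A short proof that cluster monomials are dual $p$-canonical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McNamara showed that, in every symmetrisable type, the cluster monomials of a
quantum unipotent coordinate ring belong to the dual $p$-canonical basis. His
proof folds the monoidal categorification of Kang, Kashiwara, Kim and Oh. We give
a short proof that does not use this categorification. It compares the degree of
an $R$-matrix with the exponents in a Laurent expansion.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Fix a symmetrisable Kac--Moody algebra $\g$ and an element $w$ of its Weyl group.
They determine a unipotent group $N(w)$, whose coordinate ring has a quantisation
$\A_q(\n(w))$. This is a quantum cluster algebra, by work of Geiss, Leclerc and
Schr\"oer \cite{gls} in symmetric type and of Goodearl and Yakimov \cite{gy} in
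general. It is also a subalgebra of the graded dual of $U_q(\n)$, which has the dual
canonical basis of Kashiwara and Lusztig.

The dual canonical basis is the case $p=0$ of a family of bases. Realise $\g$ by
folding a quiver along an automorphism, and let $p$ be zero or a prime not
dividing the order of that automorphism. The simple modules over the
Khovanov--Lauda--Rouquier (KLR) algebras of the quiver in characteristic $p$ then
give the dual $p$-canonical basis \cite{folding}. We give a new proof of the
following theorem of McNamara \cite[Theorem 1.1]{mcn}.

\begin{theorem}\label{thm:intro}
For all such $\g$, $w$ and $p$, the algebra $\A_q(\n(w))$ is a quantum cluster
algebra for an explicit initial seed that does not depend on $p$, and all of its
cluster monomials belong to the dual $p$-canonical basis.
\end{theorem}

As in \cite{mcn}, the cluster structure is the one established by Goodearl and
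Yakimov. What has to be proved is the assertion about cluster monomials.

For symmetric $\g$ and $p=0$, this is due to Kang, Kashiwara, Kim and Oh
\cite{kkko2}. They lift the first exchange relations to exact sequences of
modules, using identities between quantum minors, and then show that such
sequences persist under mutation. McNamara extends their results to
characteristic $p$, makes the sequences equivariant, and removes the roots of
unity that arise. For $p=0$ there is another proof, by Qin \cite{qin1}, through
common triangular bases and the twist automorphism. Fei and Liu \cite{fl} have a
new construction of those bases. A very recent preprint of Qin \cite{qin3}, which
we have not been able to compare in detail, studies pointed bases and monoidal
categorification for symmetrisable Cartan matrices.

Our argument runs as follows. Suppose the theorem is known for one seed, and let
$xx'=P_++P_-$ be one of its exchange relations. Conjugation by $x$ grades the
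quantum torus of the seed, so each element occupies an interval of degrees. We
show that the interval of an element contains the interval of every basis vector
occurring in it. If a basis vector $b$ occurs in $x'$, the Laurent phenomenon
forces $b$ to be divisible by $x'$, so its interval is no shorter than that of
$x'$. Hence every such $b$ reaches the top degree. Each of them contributes its own
term of top degree to $xx'$, and $P_++P_-$ has only one such term. So a single
basis vector occurs in $x'$.

This takes place directly in the folded algebra and is the same for all $p$. We
construct no exchange sequences, even at the initial seed. We need neither the
unfolded cluster algebra, cuspidal modules, reduction modulo $p$, triangular
bases nor sign coherence. Beyond standard Lie theory and KLR theory, the inputs are
the construction of the basis (Theorem \ref{thm:folding}), the construction of
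$R$-matrices together with an elementary lemma on submodules
(\S\ref{sec:r}), and the cluster structure (Theorem \ref{thm:gy}) with its
Laurent phenomenon.

Several of the ideas have been used before. Proposition \ref{prop:head} is from
\cite{kkko1} and \cite[\S 4]{kkko2}. Kashiwara and Kim \cite{kk} read degrees of
$R$-matrices from Laurent expansions, in a setting where the monoidal
categorification is already known; see also \cite{cfm}. Proposition
\ref{prop:interval} is a version of this that needs neither that knowledge nor
positivity. Recognising a cluster monomial from the two ends of its Laurent
expansion is an idea of Qin \cite{qin2}. Our contribution is the mutation step,
Theorem \ref{thm:mutation}, and the test for reality that it uses,
Lemma \ref{lem:real}.

Sections \ref{sec:qg} and \ref{sec:klr} fix notation. Sections \ref{sec:minors}
and \ref{sec:ring} give direct proofs of the facts about minors and
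$\A_q(\n(w))$ that start the induction. The inductive step occupies Sections
\ref{sec:r} to \ref{sec:mutation}, and Theorem \ref{thm:intro} is deduced in
Section \ref{sec:conclusion}.

\section{The quantum group}\label{sec:qg}

Let $J$ be the set of simple roots of $\g$ and $W$ its Weyl group. We write
$\langle j,\mu\rangle$ for the value of the $j$-th simple coroot on a weight $\mu$,
and $\omega_j$ for the fundamental weights. Unless stated otherwise, scalars are
taken in $K=\mathbb{C}(q^{1/2})$. We write $f\sim g$ if $f=q^mg$ for some
$m\in\frac12\Z$.

Let $U_q(\n)$ be the positive part of $U_q(\g)$, with generators $\theta_j=E_j$ and
divided powers $\theta_j^{(m)}$. Its graded dual $\A=\bigoplus_{\nu\in\N J}\A_\nu$
is an algebra, with product dual to the twisted coproduct, and it inherits a bar
involution. Our conventions are those of \cite[\S 2]{mcn}. Define operators on
$\A$ by $(\partial_j^{(m)}f)(u)=f(\theta_j^{(m)}u)$. For homogeneous $f$ and $g$ they
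satisfy the Leibniz rule
\begin{equation}\label{eq:leibniz}
\partial_j^{(m)}(fg)=\sum_{r=0}^m q^{e_r}\,(\partial_j^{(r)}f)(\partial_j^{(m-r)}g),
\end{equation}
where the integers $e_r$ will not matter.

Let $\la$ be a dominant weight and $V(\la)$ the irreducible module of highest
weight $\la$. It has a $q$-Shapovalov form $(\cdot,\cdot)$, for which $E_j$ and
$F_j$ are adjoint, and extremal vectors $v_\eta$ of norm one for $\eta\in W\la$. If
$m=\langle j,\eta\rangle\geq0$, then $F_j^{(m)}v_\eta=v_{s_j\eta}$ and
$F_j^{(m+1)}v_\eta=0$. For $\mu,\eta\in W\la$, the generalised minor
$D(\mu,\eta)\in\A$ is the functional $u\mapsto(uv_\mu,v_\eta)$. Thus
$D(\mu,\mu)=1$ and, if $m=\langle j,\eta\rangle\geq0$,
\begin{equation}\label{eq:step}
\partial_j^{(m)}D(\mu,\eta)=D(\mu,s_j\eta),\qquad
\partial_j^{(m+1)}D(\mu,\eta)=0.
\end{equation}
Every $D(\mu,\eta)$ is reached from $D(\mu,\la)$ by a sequence of these steps.

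As a module over the negative part, $V(\la)$ is generated by $v_\la$ with defining
relations $F_j^{\langle j,\la\rangle+1}v_\la=0$ \cite[Corollary 6.2.3]{lusztig}. Its
extremal weight spaces are one-dimensional. Therefore, for $\mu\in W\la$,
\begin{equation}\label{eq:line}
\A_{\la-\mu}\cap\bigcap_{j\in J}\ker\partial_j^{(\langle j,\la\rangle+1)}
=K\cdot D(\mu,\la).
\end{equation}

\section{KLR algebras with automorphism}\label{sec:klr}

Let $Q$ be a quiver with vertex set $I$ and an automorphism $a$ of order $n$, such
that no arrow has both ends in the same orbit. We assume that $\g$ is obtained from
$(Q,a)$ by folding. This means that $J$ is the set of orbits, and that the Cartan
datum on $J$ is induced from the symmetric one on $I$ by the embedding
$\Z J\subset\Z I$, $j\mapsto\sum_{i\in j}i$. A tilde marks objects attached to the
Cartan datum on $I$. The group $W$ embeds in $\widetilde W$ by
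$s_j\mapsto\prod_{i\in j}s_i$. This embedding respects the actions on $\Z J$ and
takes reduced expressions to reduced expressions.

Fix an algebraically closed field $k$ whose characteristic $p$ is zero or prime
to $n$. For $\nu\in\N I$, let $R(\nu)$ be the KLR algebra over $k$ defined by the
polynomials
\[
Q_{ii'}(u,v)=\prod_{i\to i'}(u-v)\prod_{i'\to i}(v-u)\qquad(i\neq i'),
\]
as in \cite[\S 5]{mcn}. Modules are graded and finite dimensional, and the shift
$q$ raises degrees by one. Homomorphisms are homogeneous of any degree, so $\cong$
ignores shifts. A \emph{word} of a module $X$ is a sequence $\ii$ of vertices with
$e_\ii X\neq0$.

We use the following standard facts \cite{kl,lv}. The induction product $X\circ Y$
is exact in each variable, and its words are shuffles of words of $X$ and $Y$.
There is a duality that fixes simple modules and satisfies
$(X\circ Y)^*\cong Y^*\circ X^*$. In particular $X\circ Y$ and $Y\circ X$ have the
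same composition factors up to shifts. Reversing the order of the strands is an
automorphism of $R(\nu)$, and twisting by it reverses induction products. So each
general statement about these products has a \emph{mirror image}.

An \emph{equivariant module} is an $R(\nu)$-module $X$, with $\nu\in\N J$, together
with a degree zero isomorphism $\sigma\colon a^*X\to X$ whose $n$-fold iterate is
the identity.

\begin{theorem}[{\cite[Theorems 3.6, 6.2 and 12.7]{folding}}]\label{thm:folding}
Each equivariant module has a class $[X,\sigma]\in\A$, and $\A$ has a basis $\Bs$ of
bar-invariant weight vectors containing $1$, with the following properties.
\begin{enumerate}
\item Induction and restriction correspond to the product and coproduct of $\A$.
\item Each $b\in\Bs$ is a class $[L_b,\sigma_b]$, and $b\mapsto L_b$ is a bijection
onto the isomorphism classes of simple modules $L$ with $a^*L\cong L$. The class
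$[X,\sigma]$ is a sum over the composition factors of $X$. A factor $q^mL_b$
contributes $q^mb$ times a root of unity, and the other factors contribute zero.
\item For $j\in J$ and $m\geq 0$, the kernel of $\partial_j^{(m+1)}$ is spanned by a
subset of $\Bs$. The members of this subset that are not killed by
$\partial_j^{(m)}$ are mapped by it injectively into $\Bs$.
\end{enumerate}
\end{theorem}

The basis $\Bs$ is the \emph{dual $p$-canonical basis}. For $f\in\A$, let $\supp f$ be
the set of elements of $\Bs$ that occur in $f$. The theorem also applies with $a$
replaced by the identity. Then every module has a class $[X]\in\widetilde\A$, whose
value on $\theta_{i_1}\cdots\theta_{i_r}$ is the graded dimension of
$e_{(i_1,\ldots,i_r)}X$.

The next lemma takes care of all scalars. It is a form of the extremal word
argument in \cite[\S 2.8]{kleshchev} and \cite[\S 3]{mcn}.

\begin{lemma}\label{lem:scalar}
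If $b,b'\in\Bs$, then some coefficient of $bb'$ in the basis $\Bs$ is a power of $q$.
\end{lemma}

\begin{proof}
We induct on the weight of $bb'$, the case $b=b'=1$ being clear. Otherwise choose
$j$ such that $\partial_j^{(1)}$ does not kill both $b$ and $b'$. Take $m$ and $m'$
maximal such that $c=\partial_j^{(m)}b$ and $c'=\partial_j^{(m')}b'$ are nonzero. Then
$c,c'\in\Bs$ by Theorem \ref{thm:folding}(3). By \eqref{eq:leibniz},
$\partial_j^{(m+m'+1)}(bb')=0$ and $\partial_j^{(m+m')}(bb')\in q^\Z cc'$. By
Theorem \ref{thm:folding}(3) again, each nonzero coefficient of
$\partial_j^{(m+m')}(bb')$ is a coefficient of $bb'$.
\end{proof}

\begin{definition}
A module $M$ is \emph{real} if $M\circ M$ is simple. An element $x\in\A$ is
\emph{real} if $x\sim b$ for some $b\in\Bs$ such that $L_b$ is real.
\end{definition}

Whenever $x\sim b\in\Bs$ we write $L_x$ for $L_b$.

\section{Generalised minors}\label{sec:minors}

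Let $\la$ be dominant and $u\in W$. Choose a weight $\tilde\la$ with
$\langle i,\tilde\la\rangle=\langle j,\la\rangle$ for all $i\in j\in J$. Induction on
the length of $u$ shows that $\tilde\la-u\tilde\la=\la-u\la$ in $\Z I$.

\begin{proposition}\label{prop:minor}
The minor $D=D(u\la,\la)$ is a real element of $\Bs$, and the class of $L_D$ in
$\widetilde\A$ is $\widetilde D(u\tilde\la,\tilde\la)$, up to a power of $q$.
\end{proposition}

\begin{proof}
By \eqref{eq:line} and Theorem \ref{thm:folding}(3), $D=cb$ for some $c\in K$ and
$b\in\Bs$. The steps \eqref{eq:step} that take $D$ to $D(u\la,u\la)=1$ take $b$ to an
element of $\Bs$ of weight zero. Hence $c=1$. By \eqref{eq:leibniz} and
\eqref{eq:line}, $D^2$ is a multiple of $D(2u\la,2\la)\in\Bs$, and the scalar is a
power of $q$ by Lemma \ref{lem:scalar}.

Apply this with $a$ replaced by the identity. We find that
$\widetilde D(u\tilde\la,\tilde\la)$ is the class of a real $R(\nu)$-module $M$, where
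$\nu=\la-u\la$. By \eqref{eq:line}, $M$ is the only simple $R(\nu)$-module having no
word that begins with $\langle i,\tilde\la\rangle+1$ copies of some $i\in I$. This
description is invariant under $a$, so $M\cong L_{b'}$ for some $b'\in\Bs$.

Let $j\in J$ and $m=\langle j,\la\rangle+1$. Distinct vertices of $j$ are not joined,
so they can be interchanged when they are adjacent in a word of $M$. If
$\Res_{mj,\nu-mj}M$ were nonzero, some word of $M$ would therefore begin with $m$
copies of a vertex of $j$. So this restriction vanishes and
$\partial_j^{(m)}b'=0$. Now \eqref{eq:line} gives $b'=D$.
\end{proof}

\section{The quantum unipotent ring}\label{sec:ring}

Fix a reduced expression $w=s_{j_1}\cdots s_{j_l}$. For $1\leq t\leq l$, put
\begin{gather*}
w_t=s_{j_1}\cdots s_{j_t},\qquad \beta_t=w_{t-1}(j_t),\\
D_t=D(w_t\omega_{j_t},\omega_{j_t}),\qquad
E_t^*=D(w_t\omega_{j_t},w_{t-1}\omega_{j_t}).
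\end{gather*}
The $\beta_t$ are the positive roots made negative by $w\inv$, and
$E_t^*\in\A_{\beta_t}$ are the dual PBW vectors. The ring $\A_q(\n(w))$ is the
$\Z[q,q\inv]$-algebra that they generate, and the ordered monomials in them form a
basis of it; see \cite{gls,gy}. Let $\A(w)$ be its $K$-span. For $p=0$, the following
result is due to Kimura \cite{kimura}.

\begin{proposition}\label{prop:based}
The algebra $\A(w)$ is spanned by a subset of $\Bs$.
\end{proposition}

\begin{proof}
For $u\in W$, call $\gamma\in\N I$ \emph{$u$-bad} if $\hit(u\inv\gamma)>0$, where
$\hit$ is the height on $\Z I$. Let $\Cat_u$ be the category of modules in which no
word has a final segment of $u$-bad weight. It is closed under subquotients and
induction products. Let $\A'$ be the span of those $b\in\Bs$ with $L_b\in\Cat_w$. By
Theorem \ref{thm:folding}, $\A'$ is a subalgebra. It is stable under the operators
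$\partial_j^{(m)}$, since deleting the beginning of a word creates no new final
segments. We show that $\A'=\A(w)$.

In the classical enveloping algebra $U(\n)$, let $\Id_u$ be the left ideal generated
by the weight spaces of $u$-bad weight. Take a PBW basis in which the root vectors
of $u$-bad weight stand on the right. Each basis vector of $u$-bad weight ends in one
of them. So $\Id_u$ is generated by the root spaces $\g_\beta$ with $\beta>0$ and
$u\inv\beta>0$. The same holds for $\widetilde\Id_u\subset U(\tilde\n)$, and
consequently $\widetilde\Id_w\subset\widetilde\Id_{w_t}$. At $q=1$, the class of a
module $X$ is a functional on $U(\tilde\n)$ with values $\dim e_\ii X$ on the
monomials. It kills $\widetilde\Id_u$ exactly when $X\in\Cat_u$. Therefore
$\Cat_{w_t}\subset\Cat_w$.

Let $\la=\omega_{j_t}$, and let $\gamma$ be the weight of a final segment of a word of
$L_{D_t}$. By Proposition \ref{prop:minor} and the definition of a minor,
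$w_t\tilde\la+\gamma$ is a weight of $V(\tilde\la)$. So is
$\tilde\la+w_t\inv\gamma$, whence $\hit(w_t\inv\gamma)\leq0$. Thus
$L_{D_t}\in\Cat_{w_t}\subset\Cat_w$ and $D_t\in\A'$. By \eqref{eq:step} we get
$E_t^*\in\A'$, so $\A(w)\subset\A'$.

It remains to compare dimensions. An element of $\A'_\nu$ is a functional on the free
algebra on the $\theta_j$. It kills the ideal of quantum Serre relations and all
monomials with a final segment of $w$-bad weight. These are linear conditions with
coefficients in $\Z[q,q\inv]$, and setting $q=1$ cannot increase their rank. As the
Serre relations present $U(\n)$ \cite[Theorem 9.11]{kac}, we obtain
\[
\dim\A'_\nu\leq\dim(U(\n)/\Id_w)_\nu
\leq\#\Big\{\pi\in\N^l\ \Big|\ \sum_t\pi_t\beta_t=\nu\Big\}=\dim\A(w)_\nu.\qedhere
\]
\end{proof}

\section{$R$-matrices}\label{sec:r}

The automorphism $a$ plays no part in this section. The following lemma, which we
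also use in its mirror form, is a direct consequence of the basis of an induced
module indexed by shuffles.

\begin{lemma}[{\cite[Lemma 3.1]{kkko1}}]\label{lem:sub}
Let $f\colon X\to Y\circ N$ and $g\colon N\circ Y'\to Z$ be homomorphisms with
$(Y\circ g)(f\circ Y')=0$. Then there is a submodule $N_0\subset N$ such that
$f(X)\subset Y\circ N_0$ and $g(N_0\circ Y')=0$. In particular, if $N$ is simple then
$f=0$ or $g=0$.
\end{lemma}

Fix a real module $M$. We recall a construction from \cite[\S 1]{kkk}, valid over
any field; see also \cite[\S 1]{kkko1}. Let $z$ have degree two, and let $M_z$ be
$k[z]\otimes M$ with $z$ added to the action of each polynomial generator. For each
nonzero module $N$ there is a nonzero $k[z]$-linear homomorphism
$R_N\colon M_z\circ N\to N\circ M_z$. It is natural in $N$, its degree depends only on
the weights of $M$ and $N$, and $R_{N\circ N'}=(N\circ R_{N'})(R_N\circ N')$. Dividing
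$R_N$ by the largest possible power of $z$ and setting $z=0$ gives a nonzero
homomorphism
\[
r_N\colon M\circ N\to N\circ M,\qquad\text{and we put}\quad\La(N)=\deg r_N.
\]
These maps have two properties.
\begin{enumerate}
\item[(R1)] If $X$ is a nonzero subquotient of $N$, then $r_N$ induces a map
$M\circ X\to X\circ M$. If this map is nonzero, it is $r_X$ and $\La(X)=\La(N)$. If
it is zero, then $\La(X)<\La(N)$.
\item[(R2)] $r_{N\circ N'}=(N\circ r_{N'})(r_N\circ N')$, and so
$\La(N\circ N')=\La(N)+\La(N')$.
\end{enumerate}
The first follows from naturality. For the second it is enough that the composite
is nonzero, and this is Lemma \ref{lem:sub} for the simple module $M$.

The next result is due to Kang, Kashiwara, Kim and Oh
(\cite[\S 3]{kkko1}, \cite[\S 4]{kkko2}). We include a proof along their lines.

\begin{proposition}\label{prop:head}
Let $N$ be simple and put $M\diamond N=(M\circ N)/\ker r_N$.
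\begin{enumerate}
\item $M\diamond N$ is simple and is the head of $M\circ N$.
\item $\La(M\diamond N)=\La(N)$, while $\La(X)<\La(N)$ for each nonzero subquotient
$X$ of $\ker r_N$. In particular $M\diamond N$ occurs only once in $M\circ N$.
\item If $N'$ is simple and $M\diamond N\cong M\diamond N'$, then $N\cong N'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $M\circ M$ is simple, $r_M$ is a nonzero scalar $c$. By (R2),
$r_{M\circ N}=c\,(M\circ r_N)$ and $\La(M\circ N)=\La(N)$.

Let $X$ be a proper submodule of $M\circ N$, with quotient map $g\neq0$. By (R1),
$M\circ r_N$ sends $M\circ X$ into $X\circ M$, so $(g\circ M)(M\circ r_N|_X)=0$. Lemma
\ref{lem:sub} gives $r_N|_X=0$. Thus $\ker r_N$ is the unique maximal submodule, which
proves (1).

Put $H=M\diamond N$ and factor $r_N$ as
$M\circ N\xrightarrow{\pi}H\xrightarrow{\iota}N\circ M$. The map $r_{M\circ N}$ vanishes
on $M\circ\ker r_N$. On $M\circ H$ it induces $c\,(\pi\circ M)(M\circ\iota)$, which is
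nonzero by Lemma \ref{lem:sub}. So (R1) gives (2), together with the formula
$r_H=c\,(\pi\circ M)(M\circ\iota)$.

If also $H\cong M\diamond N'$, with maps $\pi'$ and $\iota'$, then the same formula holds
for them. Lemma \ref{lem:sub} therefore applies to
\[
(\iota,\iota')\colon H\to(N\oplus N')\circ M\quad\text{and}\quad
(\pi,-\pi')\colon M\circ(N\oplus N')\to H.
\]
It yields a proper submodule of $N\oplus N'$ with nonzero projection to both summands.
Hence $N\cong N'$.
\end{proof}

The folded class of $N\circ N$ does not see all composition factors, so reality has to
be checked on modules. We use the following test. A related one, for $M\circ N$ of
length two, is in \cite[\S 3.2]{kkko2}.

\begin{lemma}\label{lem:real}
Let $N$ be simple. If $(M\diamond N)\circ N$ is simple, then $N$ is real.
\end{lemma}

\begin{proof}
Put $Z=(M\diamond N)\circ N$. It is the quotient of $M\circ N\circ N$ by
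$(\ker r_N)\circ N$. By Proposition \ref{prop:head}(2), (R1) and (R2), we have
$\La(Z)=2\La(N)$, and $\La$ is smaller on every composition factor of
$(\ker r_N)\circ N$. So $Z$ occurs once in $M\circ N\circ N$. By exactness, at most one
composition factor $S$ of $N\circ N$, counted with multiplicity, satisfies
$M\diamond S\cong Z$.

Every simple submodule $S$ of $N\circ N$ has this property, because the composite
$M\circ S\to M\circ N\circ N\to Z$ is nonzero by Lemma \ref{lem:sub}. Hence $N\circ N$ has
a simple socle $S$, which occurs only once. By duality there is also a surjection
$N\circ N\to S$. Its kernel cannot contain $S$, so it is zero.
\end{proof}

\section{Quantum tori}\label{sec:tori}

Let $x\in\A$ be real, and apply the previous section to $M=L_x$. For $b\in\Bs$, put
$\La_x(b)=\La(L_b)$. For nonzero $f\in\A$, put
\[
\La_x(f)=\max_{b\in\supp f}\La_x(b),\qquad
\tp_x f=\{b\in\supp f\mid\La_x(b)=\La_x(f)\}.
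\]
The head of $L_x\circ L_b$ is fixed by $a^*$, so it corresponds to an element
$x\diamond b$ of $\Bs$.

\begin{lemma}\label{lem:top}
Let $f\in\A$ be nonzero.
\begin{enumerate}
\item $\La_x(xf)=\La_x(fx)=\La_x(f)$, and $b\mapsto x\diamond b$ is a bijection from
$\tp_xf$ to $\tp_x(xf)=\tp_x(fx)$.
\item If $fx=q^mxf$, then $\La_x(f)=m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The head of $L_x\circ L_b$ embeds in $L_b\circ L_x$ by a map of degree $\La_x(b)$, and the
two products have the same composition factors up to shifts. So Proposition
\ref{prop:head}(2) and Theorem \ref{thm:folding} give
\[
xb=c_b\,(x\diamond b)+\cdots,\qquad
bx=\zeta_b\,q^{\La_x(b)}c_b\,(x\diamond b)+\cdots.
\]
Here $c_b\neq0$, $\zeta_b$ is a root of unity, $\La_x(x\diamond b)=\La_x(b)$, and $\La_x$
is smaller on the omitted terms. The map $b\mapsto x\diamond b$ is injective by Proposition
\ref{prop:head}(3). This proves (1). For (2), compare the coefficients of $x\diamond b$
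for some $b\in\tp_xf$.
\end{proof}

A \emph{quantum torus} is a $K$-algebra $\T$ of Laurent polynomials in variables $x_s$
satisfying $x_sx_t\in q^\Z x_tx_s$. A Laurent monomial $x$ defines a $\Z$-grading of $\T$, in
which $f$ has degree $m$ when $fx=q^mxf$. For nonzero $f\in\T$, let
$\Delta_x(f)\subset\mathbb{R}$ be the smallest interval containing the degrees of all nonzero
homogeneous components of $f$. Since $\T$ is a domain,
\begin{equation}\label{eq:add}
\Delta_x(fg)=\Delta_x(f)+\Delta_x(g).
\end{equation}

For the rest of this section, $\A'$ is a subalgebra of $\A$ that is spanned by a subset of
$\Bs$ and is embedded as a subalgebra in a quantum torus $\T$. We assume that $x\in\A'$ is
real and is a Laurent monomial of $\T$.

\begin{proposition}\label{prop:interval}
Let $f\in\A'$ be nonzero. Then $\La_x(f)=\max\Delta_x(f)$, and
$\Delta_x(b)\subset\Delta_x(f)$ for every $b\in\supp f$.
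\end{proposition}

\begin{proof}
Write $f=\sum_mf_m$ as a sum of $d+1$ nonzero homogeneous components. Then
\[
x^{d-i}fx^i=\sum_mq^{im}x^df_m\qquad(0\leq i\leq d).
\]
Inverting a Vandermonde matrix expresses each $x^df_m$ as a linear combination of the
elements $x^{d-i}fx^i$. So $x^df_m\in\A'$, and the two parts of Lemma \ref{lem:top} give
$m=\La_x(x^df_m)\leq\La_x(f)$. On the other hand
\[
\La_x(f)=\La_x(x^df)\leq\max_m\La_x(x^df_m)=\max\Delta_x(f).
\]
This proves the first claim. Each $b\in\supp f$ lies in $\A'$, so
$\max\Delta_x(b)=\La_x(b)\leq\La_x(f)=\max\Delta_x(f)$. Reversing all products negates the
grading, so the mirror image of this argument gives $\min\Delta_x(b)\geq\min\Delta_x(f)$.
\end{proof}

\begin{corollary}\label{cor:commute}
If $b\in\Bs\cap\A'$ and $xb\sim bx$, then $L_x\circ L_b$ is simple and $xb\sim x\diamond b$.
\end{corollary}

\begin{proof}
The interval $\Delta_x(xb)$ is a point. By Proposition \ref{prop:interval} and Lemma
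\ref{lem:top}, $\supp(xb)=\tp_x(xb)=\{x\diamond b\}$. Lemma \ref{lem:scalar} now gives
$xb\sim x\diamond b$. By the mirror image of Lemma \ref{lem:top}, the simple head of
$L_b\circ L_x$ also corresponds to an element of $\supp(xb)$. By duality, this head is the
socle of $L_x\circ L_b$. So the head and socle of $L_x\circ L_b$ are the same simple module,
and it occurs only once. Hence $L_x\circ L_b$ is simple.
\end{proof}

\section{Cluster mutation}\label{sec:mutation}

We need the following facts about quantum cluster algebras \cite{bz}. The variables $x_t$ of
a seed, frozen ones included, generate with their inverses a quantum torus. The torus of
every seed contains the whole cluster algebra; this is the Laurent phenomenon
\cite[\S 5]{bz}. Mutation at an exchangeable variable $x=x_s$ replaces it by the element $x'$
determined by
\begin{equation}\label{eq:exchange}
xx'=P_++P_-,\qquad P_\pm\sim\prod_{t\neq s}x_t^{\max(\pm b_{ts},0)},
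\end{equation}
where $(b_{ts})$ is the exchange matrix. The compatibility condition on a seed implies that
$y=P_+P_-\inv$ commutes with $x_t$ for $t\neq s$, while $xy=q^eyx$ with $e\neq0$. It follows
that $x'y=q^{-e}yx'$.

\begin{theorem}\label{thm:mutation}
Let $\A'$ be a subalgebra of $\A$ that is spanned by a subset of $\Bs$ and is a quantum
cluster algebra over $K$. If the variables of one seed are real, then every monomial in the
variables of any seed is real.
\end{theorem}

\begin{proof}
Take a seed whose variables are real, and let $\T$ be its torus. By Corollary
\ref{cor:commute} and induction on $r$, any product $x_{t_1}\cdots x_{t_r}$ lies in
$q^{\Z/2}\Bs$, with simple module $L_{x_{t_1}}\circ\cdots\circ L_{x_{t_r}}$. This applies to
the square of the product as well, so all monomials in the seed are real. In particular $P_+$
and $P_-$ in \eqref{eq:exchange} are real. By induction on the number of mutations, it remains
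to prove that $x'$ is real. Let $\T'$ be the torus of the mutated seed.

\emph{Step 1: each $b\in\supp x'$ is divisible by $x'$ in $\T$.}
Since $b\in\A'\subset\T'$, we can write $b=x'f$ with $f\in\T'$. Apply Proposition
\ref{prop:interval} to the real monomials $P_\pm$ of $\T'$. The interval $\Delta_{P_\pm}(x')$ is
a point, so $\Delta_{P_\pm}(b)$ is the same point. Therefore $f$ commutes with $P_+$ and $P_-$,
and hence with $y$. But $x'$ is the only variable of $\T'$ that fails to commute with $y$. So $f$
is a Laurent polynomial in the other variables, and $f\in\T$.

\emph{Step 2: $x'$ is a basis vector up to a power of $q^{1/2}$.}
For $b=x'f$ as above, \eqref{eq:add} and Proposition \ref{prop:interval} give, in $\T$,
\[
\Delta_x(x')+\Delta_x(f)=\Delta_x(b)\subset\Delta_x(x').
\]
This forces $\Delta_x(f)=\{0\}$, so $\La_x(b)=\La_x(x')$. Thus $\supp x'=\tp_xx'$. By Lemma
\ref{lem:top}, this set is in bijection with $\tp_x(P_++P_-)$. The elements $P_+$ and $P_-$ are
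multiples of basis vectors, and $\La_x(P_+)\neq\La_x(P_-)$ because $x$ does not commute with
$y$. So $\tp_x(P_++P_-)$ has one element, and $x'=cb$ for a single $b\in\Bs$ and some
$c\in K^\times$. Lemma \ref{lem:scalar}, applied to $xb=c\inv(P_++P_-)$, shows that $c\sim1$.

\emph{Step 3: $L_b$ is real.}
We have $x\diamond b\sim P$, where $P$ is $P_+$ or $P_-$. Both $P$ and $x'$ are monomials of
$\T'$, so $Pb\sim bP$. By Corollary \ref{cor:commute}, the module
$(L_x\diamond L_b)\circ L_b\cong L_P\circ L_b$ is simple. Now apply Lemma \ref{lem:real}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Keep the notation of \S\ref{sec:ring}. Let $t^+$ be the least $s>t$ with $j_s=j_t$, or $\infty$ if
there is none. The following theorem is proved by ring theory and makes no reference to KLR
algebras or to $p$.

\begin{theorem}[{\cite[Theorem 7.3]{gy}}]\label{thm:gy}
After extending scalars to $\Z[q^{\pm1/2}]$, the ring $\A_q(\n(w))$ is a quantum cluster algebra,
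with frozen variables not inverted. It has a seed with variables $x_t\sim D_t$ for $1\leq t\leq l$,
in which $x_t$ is frozen when $t^+=\infty$. Up to an overall sign depending on conventions, the
exchange matrix is
\[
b_{st}=\begin{cases}
1&\text{if }t=s^+,\\
-1&\text{if }s=t^+,\\
\langle j_s,j_t\rangle&\text{if }s<t<s^+<t^+,\\
-\langle j_s,j_t\rangle&\text{if }t<s<t^+<s^+,\\
0&\text{otherwise.}
\end{cases}
\]
\end{theorem}

Normalisations of cluster monomials differ by powers of $q^{1/2}$. We use that of
\cite[\S 12]{mcn}, in which each monomial in the variables of a seed is scaled so as to be
bar-invariant.

\begin{theorem}\label{thm:main}
Each cluster monomial $x$ of $\A_q(\n(w))$ belongs to $\Bs$, and the module $L_x$ is real.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:based} and Theorem \ref{thm:gy}, $\A(w)$ is a quantum cluster algebra
spanned by a subset of $\Bs$. Its initial variables are real by Proposition \ref{prop:minor}. By
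Theorem \ref{thm:mutation}, $x=q^mb$ with $b\in\Bs$ and $L_b$ real. Both $x$ and $b$ are
bar-invariant, so $m=0$.
\end{proof}

Elements of $\Bs$ involve only integral powers of $q$. So the normalised cluster variables lie in
$\A_q(\n(w))$ itself. They generate it over $\Z[q,q\inv]$, because they do so after the free
extension of scalars to $\Z[q^{\pm1/2}]$. This completes the proof of Theorem \ref{thm:intro}.

\begin{remark}
When $a$ is the identity, \eqref{eq:exchange} now says that $L_x\circ L_{x'}$ has length two, with
composition factors $L_{P_+}$ and $L_{P_-}$. The exchange sequences of \cite{kkko2} are thus
recovered as a consequence, in every characteristic.
\end{remark}

\end{document}
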